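\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{qst}[thm]{Question}
\makeatletter\@addtoreset{clm}{thm}\makeatother

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Covering and Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Strong compactness and supercompactness both say that an ultrapower of the universe resembles the universe. The first asks that small sets be \emph{covered} by sets in the ultrapower that are not too large, and the second that small sets \emph{belong} to the ultrapower. Solovay expected the two notions to coincide. Menas \cite{Menas} found a counterexample, and Magidor \cite{Magidor} showed that the least strongly compact cardinal can be the least measurable cardinal.

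Goldberg \cite{CC} proved that under the Ultrapower Axiom (UA), the counterexamples of Menas are the only ones. His argument is local, and it passes through the strongest possible form of covering.

\begin{defn*}
Suppose \(U\) is a countably complete ultrafilter with ultrapower \(M_U\). Then \(U\) is \emph{\(\gamma\)-supercompact} if \(M_U\) is closed under \(\gamma\)-sequences. It has the \emph{tight covering property} at \(\delta\) if every set of at most \(\delta\) ordinals is contained in a set in \(M_U\) whose cardinality in \(M_U\) is at most \(\delta\).
\end{defn*}

The ultrafilters that Goldberg analyzes are the \emph{\(0\)-order} ultrafilters of Ketonen \cite{Ketonen}, defined in Section \ref{Prelim}.

\begin{thm*}[Goldberg, UA]
Suppose \(\delta\) is regular and \(\kappa\leq\delta\) is the least \(\delta\)-strongly compact cardinal. Then \(\delta\) carries a unique \(0\)-order ultrafilter. This ultrafilter is \({<}\delta\)-supercompact and has the tight covering property at \(\delta\). Unless \(\delta\) is inaccessible, it is \(\delta\)-supercompact.
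\end{thm*}

The exception at inaccessible cardinals led Goldberg to the following definition.

\begin{defn*}
A uniform countably complete ultrafilter on a regular cardinal \(\delta\) is \emph{pathological} if it is \({<}\delta\)-supercompact and has the tight covering property at \(\delta\), and yet fails to be \(\delta\)-supercompact.
\end{defn*}

If ZFC refuted the existence of pathological ultrafilters, the exception would disappear. In \cite[Section 5.5]{CC}, Goldberg asks whether there can be a pathological ultrafilter at all. He singles out the simplest case: does ZFC prove that a \(\kappa\)-complete uniform ultrafilter on \(\kappa^+\) with the tight covering property is \(\kappa^+\)-supercompact? We answer both questions by showing that pathological ultrafilters can occur at almost every regular cardinal above a supercompact cardinal (Theorem \ref{Everywhere}).

\begin{thm*}
If a supercompact cardinal is consistent, then it is consistent that \(\kappa\) is supercompact, \textnormal{GCH} holds from \(\kappa\) on, and for every regular \(\delta>\kappa\) the following are equivalent:
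\begin{enumerate}[(1)]
\item \(\delta\) carries a \(\kappa\)-complete pathological ultrafilter.
\item \(\delta\) carries a \(\kappa\)-complete pathological \(0\)-order ultrafilter.
\item \(\delta\) is not the successor of a cardinal of cofinality less than \(\kappa\).
\end{enumerate}
\end{thm*}

The implication from (1) to (3) is a theorem of ZFC, so the class of cardinals here is as large as possible.

In this model the pathological ultrafilters live alongside supercompact ones. We also show that they need not (Theorem \ref{Alone}).

\begin{thm*}
Assume the consistency of a supercompact limit of supercompact cardinals with an inaccessible cardinal above it. Then it is consistent that \(\delta\) is inaccessible, \(\kappa<\delta\) is the least \(\delta\)-strongly compact cardinal, \(\delta\) carries a \(\kappa\)-complete pathological \(0\)-order ultrafilter, and no cardinal less than or equal to \(\delta\) is \(\delta\)-supercompact. The same holds with \(\delta=\kappa^+\).
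\end{thm*}

Goldberg conjectures that the least ultrafilter on an inaccessible cardinal can be pathological even under UA \cite{CC}; see also \cite{Equivalence,Book}. We do not prove that conjecture. Our results concern ZFC, and we make no claim that UA holds in any of our models.

The proofs rest on a method for turning an extender embedding into an ultrapower embedding. We start with an embedding \(e:V\to N_0\) that is continuous at \(\delta\) and whose target is closed under \({<}\delta\)-sequences. We follow it with an \(e(\delta)\)-supercompactness embedding of \(N_0\). This composition is modeled on Menas's construction, and it covers sets of size \(\delta\) by sets of size \(e(\delta)\). To make the covering tight, we collapse \(e(\delta)\) to \(\delta\) over the target model, using a generic filter \emph{that belongs to \(V\)}. There are \(\delta^+\) dense sets to meet and only \(\delta\) steps in which to meet them, but the continuity of \(e\) allows a diamond sequence to anticipate them. Because the collapse is countably closed, it preserves a stationary set disjoint from \(e[\delta]\), and this prevents closure under \(\delta\)-sequences. Finally, the generic filter codes all the generators of \(e\), so the lifted embedding is given by a single ultrafilter on \(\delta\).

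Several of the ingredients are borrowed. Guessing dense sets by diamond is the idea behind Jensen's construction of Suslin trees \cite{Jensen}. Generic filters over extender ultrapowers have been built by other means, for the purpose of violating GCH, by Woodin, Ben Shalom, and Gitik--Keshet; see \cite{Cummings,GK}. Our preparatory forcing is a product version of Woodin's fast function forcing and Hamkins's lottery preparation \cite{Lottery}. The stationary set argument comes from Woodin's proof of the Kunen inconsistency \cite{Kanamori}.

\section{Preliminaries}\label{Prelim}
\subsection{Notation and Conventions}
We write \(S^\delta_\theta\) for the set of ordinals less than \(\delta\) of cofinality \(\theta\), and \(j_U:V\to M_U\) for the ultrapower embedding of \(U\). An ultrafilter on an ordinal is \emph{uniform} if it contains every nonempty final segment of that ordinal.

\begin{defn}
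A uniform countably complete ultrafilter \(U\) on a regular cardinal \(\delta\) is \emph{\(0\)-order} if \([\mathrm{id}]_U=\sup j_U[\delta]\) and this ordinal carries no uniform countably complete ultrafilter in \(M_U\).
\end{defn}

A partial order is \emph{\(\gamma\)-strategically closed} if, in the game where two players build a descending sequence of length \(\gamma\), the player who moves at even and limit stages has a strategy that always provides her with a move. For regular \(\gamma\), such a partial order adds no sequences of ordinals of length less than \(\gamma\). We use the basic facts on product forcing and on lifting elementary embeddings freely; see \cite{Cummings}. We also use the standard fact that if \(\nu\) is regular and \(T\subseteq S^\nu_\omega\) is stationary, then \(T\) meets every club subset of \(\nu\) in any countably closed forcing extension, even one that collapses \(\nu\).

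We quote two theorems.

\begin{thm}[Solovay \cite{Solovay}]\label{SolovayLemma}
Suppose \(\nu\) is regular and \(\pi:V\to N\) is the ultrapower by a normal fine \(\lambda\)-complete ultrafilter on \(P_\lambda(\nu)\), where \(\lambda\leq\nu\). Suppose \(\vec T\) is a partition of \(S^\nu_\omega\) into \(\nu\) stationary sets, and let \(\eta=\sup\pi[\nu]\). Then \(\pi[\nu]\) is the set of \(\xi<\pi(\nu)\) such that in \(N\), \(\pi(\vec T)_\xi\cap\eta\) is stationary in \(\eta\).
\end{thm}

\begin{thm}[Hamkins \cite{Approximation}]\label{Gap}
Suppose \(x\) is a Cohen real over \(V\) and \(V[x][G]\) is a countably closed forcing extension of \(V[x]\). Any cardinal that is \(\delta\)-supercompact in \(V[x][G]\) is \(\delta\)-supercompact in \(V\).
\end{thm}

The next two lemmas are well known.

\begin{lma}\label{Reflection}
Suppose \(\gamma>\omega_1\) is regular and some stationary \(S\subseteq S^\gamma_{\omega_1}\) does not reflect. Then no ordinal of cofinality \(\gamma\) carries a uniform countably complete ultrafilter.
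\begin{proof}
Otherwise \(\gamma\) itself carries such an ultrafilter \(W\). Let \(\eta=\sup j_W[\gamma]\), so \(\eta<j_W(\gamma)\). The embedding \(j_W\) is continuous at ordinals of cofinality \(\omega\) or \(\omega_1\). So if \(C\) is club in \(\eta\), then \(j_W^{-1}[C]\) is unbounded in \(\gamma\) and contains its limit points of cofinality \(\omega_1\). It therefore meets \(S\). Thus \(j_W(S)\) reflects at \(\eta\), contrary to elementarity.
\end{proof}
\end{lma}

\begin{lma}\label{Obstruction}
Suppose \(\lambda\) is a cardinal with \(\cf(\lambda)<\kappa\leq\lambda\). Then every \(\kappa\)-complete \(\lambda\)-supercompact ultrafilter is \(\lambda^+\)-supercompact.
\begin{proof}
Let \(U\) be such an ultrafilter. Then \(j_U[P_\kappa(\lambda)]=P_\kappa(j_U[\lambda])\) belongs to \(M_U\). There is a surjection from \(P_\kappa(\lambda)\) onto \(\lambda^+\), so \(j_U[\lambda^+]\in M_U\). For an ultrapower, this implies closure under \(\lambda^+\)-sequences.
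\end{proof}
\end{lma}

\subsection{The Preparation}
The following partial order collapses \(\nu\) to \(\gamma\) and at the same time adds a nonreflecting stationary subset of \(\gamma\).

\begin{defn}
Suppose \(\omega_1<\gamma\leq\nu\) are regular cardinals. If \(p\) is a function from an ordinal to \(\nu\times2\), let \(c_p(i)\) be the first coordinate of \(p(i)\), and let \(S_p\) be the set of \(i\) such that the second coordinate of \(p(i)\) is \(1\). The partial order \(\QQ(\gamma,\nu)\) consists of those \(p\) such that
\begin{enumerate}[(1)]
\item \(\dom(p)<\gamma\) and \(S_p\subseteq S^\gamma_{\omega_1}\),
\item \(S_p\cap\beta\) is nonstationary in \(\beta\) for every \(\beta\leq\dom(p)\) of uncountable cofinality.
\end{enumerate}
It is ordered by extension. For a filter \(g\), we write \(c_g\) and \(S_g\) for \(c_{\bigcup g}\) and \(S_{\bigcup g}\).
\end{defn}

Let \(p^+\) denote the result of appending the value \((0,0)\) to \(p\). A chain of conditions \(\langle p_i:i<\rho\rangle\) is \emph{padded} if it is continuous at limit ordinals and \(p_i^+\subseteq p_{i+1}\) whenever \(i+1<\rho\). If \(\rho<\gamma\) is a limit ordinal, the union \(p\) of a padded chain is a condition, because the ordinals \(\dom(p_i)\) form a club in \(\dom(p)\) that is disjoint from \(S_p\).

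\begin{lma}\label{QFacts}
\(\QQ(\gamma,\nu)\) is countably closed and \(\gamma\)-strategically closed. If \(g\) is generic, then \(c_g\) maps \(\gamma\) onto \(\nu\), and in \(V[g]\), \(S_g\) is a nonreflecting stationary subset of \(S^\gamma_{\omega_1}\).
\begin{proof}
The union of a countable chain of conditions is a condition. The strategy is to play \(q^+\), where \(q\) is the union of the previous moves. These unions form a padded chain, so the strategy never fails.

Of the remaining assertions, only stationarity needs an argument. Fix a condition \(p_0\) and a name \(\dot C\) for a club. Build a padded chain \(\langle p_i:i<\omega_1\rangle\) in which \(p_{i+1}\) forces \(\dot C\) to meet the interval between \(\dom(p_i)\) and \(\dom(p_{i+1})\). Let \(p\) be its union. Appending \((0,1)\) to \(p\) yields a condition forcing \(\dom(p)\in\dot C\cap S_{\dot g}\).
\end{proof}
\end{lma}

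For the rest of the paper, \(\kappa\) denotes a measurable cardinal.

\begin{defn}
The partial order \(\PP\) consists of the functions \(p\) with the following properties:
\begin{enumerate}[(1)]
\item \(\dom(p)\) is a set of inaccessible cardinals less than \(\kappa\) that is bounded below every inaccessible cardinal less than or equal to \(\kappa\).
\item Each \(p(\alpha)\) is a triple \((\gamma_\alpha,\nu_\alpha,q_\alpha)\), where \(\gamma_\alpha\) and \(\nu_\alpha\) are regular, \(\alpha<\gamma_\alpha\leq\nu_\alpha<\kappa\), and \(q_\alpha\in\QQ(\gamma_\alpha,\nu_\alpha)\).
\item If \(\alpha<\beta\) belong to \(\dom(p)\), then \(\nu_\alpha<\beta\).
\end{enumerate}
A condition is strengthened by enlarging its domain and extending the \(q_\alpha\), while keeping the \(\gamma_\alpha\) and \(\nu_\alpha\) fixed.

Let \(\PP_\alpha=\PP\cap V_\alpha\), and let \(\PP^\nu\) be the set of conditions whose domain is disjoint from \(\nu+1\).
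\end{defn}

\begin{lma}\label{PFacts}
\(\PP\) is a countably closed subset of \(V_\kappa\). Below the condition with domain \(\{\alpha\}\) and value \((\gamma,\nu,\emptyset)\), it is isomorphic to
\[\PP_\alpha\times\QQ(\gamma,\nu)\times\PP^\nu\]
Moreover \(\PP^\nu\) is \(\nu^+\)-strategically closed.
\begin{proof}
The first two statements are immediate from the definition. For the last, apply the strategy of Lemma \ref{QFacts} in each coordinate. At limit stages the domains cause no difficulty: a union of at most \(\nu\) sets that are bounded below an inaccessible cardinal greater than \(\nu\) is bounded below it.
\end{proof}
\end{lma}

\section{Generics over Extender Ultrapowers}
\subsection{Narrow Embeddings}
A regular cardinal \(\delta>\kappa\) is \emph{\(\kappa\)-inaccessible} if \(|\alpha|^{<\kappa}<\delta\) for all \(\alpha<\delta\). Under GCH, this just says that \(\delta\) is not the successor of a cardinal of cofinality less than \(\kappa\).

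\begin{defn}\label{Narrow}
Suppose \(\delta\) is \(\kappa\)-inaccessible. A definable elementary embedding \(e:V\to N_0\) into an inner model is \emph{\((\kappa,\delta)\)-narrow} if the following hold:
\begin{enumerate}[(1)]
\item The critical point of \(e\) is \(\kappa\), and \(e(\kappa)>\delta\).
\item \(N_0\) is closed under \({<}\delta\)-sequences.
\item Every element of \(N_0\) belongs to \(e(x)\) for some set \(x\) with \(|x|<\delta\).
\item \(|e(\delta)|=\delta\).
\end{enumerate}
It is \emph{suitable} if in addition some cardinal \(\kappa'\) with \(\delta<\kappa'\leq e(\kappa)\) is \(e(\delta)\)-supercompact in \(N_0\).
\end{defn}

By (3), \(e[\delta]\) is cofinal in \(e(\delta)\). Enumerating the set \(x\), we also see that every element of \(N_0\) has the form \(e(f)(s)\), where \(f\) is a function on some \(\rho<\delta\) and \(s<e(\rho)\).

Under GCH, the ultrapower by a normal ultrafilter on \(\kappa\) is \((\kappa,\kappa^+)\)-narrow. In general, narrow embeddings arise as factors of supercompactness embeddings.

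\begin{lma}[GCH]\label{NarrowExistence}
Suppose \(\delta\) is \(\kappa\)-inaccessible and \(J:V\to M_J\) is an ultrapower embedding witnessing that \(\kappa\) is \(\delta\)-supercompact. Then \(J=k\circ e\), where \(e:V\to N_0\) is \((\kappa,\delta)\)-narrow and \(k:N_0\to M_J\) is an elementary embedding that is the identity on \(\delta+1\).
\begin{proof}
For \(\kappa\leq\alpha<\delta\), let \(W_\alpha\) be the ultrafilter on \(\kappa\times P_\kappa(\alpha)\) derived from \(J\) using \((\delta,J[\alpha])\). These ultrafilters project onto one another. Let \(e:V\to N_0\) be the direct limit of their ultrapowers, and let \(k\) be the factor embedding. The range of \(k\) consists of the points \(J(f)(\delta,J[\alpha])\). It contains \(\delta\) and every smaller ordinal, so \(k\) is the identity on \(\delta+1\), and (1) follows. Also \(k^{-1}(J[\alpha])=e[\alpha]\). Thus \(e[\alpha]\in N_0\), and every element of \(N_0\) has the form \(e(f)(\delta,e[\alpha])\) for some \(\alpha<\delta\) and some function \(f\) on \(\kappa\times P_\kappa(\alpha)\).

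Such an element belongs to \(e(\ran f)\), and \(|\ran f|<\delta\) because \(\delta\) is \(\kappa\)-inaccessible. This gives (3). There are only \(\delta^{<\delta}=\delta\) such functions with values in \(\delta\), which gives (4).

For (2), fix a sequence of elements of \(N_0\) of length \(\rho<\delta\). As \(\delta\) is regular, we can write them as \(e(f_i)(\delta,e[\alpha])\) for a single \(\alpha\). The sequence \(\langle e(f_i):i<\rho\rangle\) can be computed from \(e(\langle f_i:i<\rho\rangle)\) and \(e[\rho]\). So it belongs to \(N_0\), and hence so does the given sequence.
\end{proof}
\end{lma}

\subsection{Guessing Dense Sets}
The following lemma is the main step. Its last clause says that the generic filter, together with the range of \(e\), generates every ordinal below \(e(\delta)\).

\begin{lma}[GCH]\label{Generic}
Suppose \(e:V\to N_0\) is \((\kappa,\delta)\)-narrow and \(\diamondsuit(S^\delta_\kappa)\) holds. Let \(\nu=e(\delta)\), let \(\gamma\) be either \(\delta\) or \(\nu\), and let \(\QQ=\QQ(\gamma,\nu)^{N_0}\). Then in \(V\) there is an \(N_0\)-generic filter \(g\subseteq\QQ\) with the following property: for each \(\xi<\nu\) there is some \(\beta<\delta\) such that \(\xi\) is the value of \(c_g\) immediately following the first occurrence of \(e(\beta)\).
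\begin{proof}
Let \(H\) be the collection of sets of hereditary cardinality less than \(\delta\). Then \(|H|=\delta\) and \(\QQ\subseteq e(H)\). Write \(H\) as the union of a continuous increasing chain \(\langle H_i:i<\delta\rangle\) of sets of size less than \(\delta\) such that \(\bigcup x\in H_{i+1}\) whenever \(x\subseteq H_i\) and \(|x|<\kappa\). This is possible because \(\delta\) is \(\kappa\)-inaccessible. By Definition \ref{Narrow} (3),
\begin{equation}\label{Continuity}
e(H)=\bigcup_{i<\delta}e(H_i)
\end{equation}

\begin{clm}\label{Unions}
If \(\cf(i)=\kappa\), then the union of fewer than \(\delta\) elements of \(e(H_i)\) belongs to \(e(H_i)\).
\begin{proof}
The set \(H_i\) is closed under unions of size less than \(\kappa\). So in \(N_0\), \(e(H_i)\) is closed under unions of size less than \(e(\kappa)\). The claim follows since \(N_0\) is closed under \({<}\delta\)-sequences and \(\delta<e(\kappa)\).
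\end{proof}
\end{clm}

Since \(|H|=|\nu|=\delta\), the principle \(\diamondsuit(S^\delta_\kappa)\) provides a sequence \(\langle(A_i,s_i):i\in S^\delta_\kappa\rangle\) such that for all \(A\subseteq H\times H\) and all \(s<\nu\), there are stationarily many \(i\in S^\delta_\kappa\) with
\[A_i=A\cap(H_i\times H_i)\quad\text{and}\quad s_i=s\]
Fix also an enumeration \(\langle\xi_i:i<\delta\rangle\) of \(\nu\).

We build a padded chain \(\langle p_i:i<\delta\rangle\) in \(\QQ\), starting with \(p_0=\emptyset\). At a limit stage, the chain so far belongs to \(N_0\) and has length less than \(\gamma\), so its union is a condition.

Suppose \(p_i\) is given. If \(i\in S^\delta_\kappa\) and there is some \(q\in\QQ\) extending \(p_i^+\) with \((s_i,q)\in e(A_i)\), let \(q_i\) be such a condition. Otherwise let \(q_i=p_i^+\). The range of \(c_{q_i}\) is bounded in \(\nu\), since \(\nu\) is regular in \(N_0\). Choose \(\beta<\delta\) such that \(e(\beta)\) lies above this range. Let \(p_{i+1}\) be the result of appending to \(q_i\) the two values \((e(\beta),0)\) and \((\xi_i,0)\).

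Let \(g\) be the filter generated by the \(p_i\). The coding property holds by construction, so it remains to prove that \(g\) is generic.

Suppose \(D\in N_0\) is a dense subset of \(\QQ\). There are \(\rho<\delta\), a sequence \(\vec D=\langle D_\alpha:\alpha<\rho\rangle\) of subsets of \(H\), and \(s<e(\rho)\) such that \(D=e(\vec D)_s\). Let \(A=\{(\alpha,q):\alpha<\rho,\ q\in D_\alpha\}\), so that
\[D=\{q:(s,q)\in e(A)\}\]
Fix a function \(F:\rho\times H\to H\) such that whenever \(p\) is a sequence and some element of \(D_\alpha\) extends \(p^+\), \(F(\alpha,p)\) is such an element. Using \eqref{Continuity}, we see that there is a club of \(i<\delta\) such that
\[\rho\subseteq H_i,\qquad F[\rho\times H_i]\subseteq H_i,\qquad\{p_{i'}:i'<i\}\subseteq e(H_i)\]
Take \(i\in S^\delta_\kappa\) in this club at which the pair \((A,s)\) is guessed.

By Claim \ref{Unions}, \(p_i\in e(H_i)\). Let \(q=e(F)(s,p_i)\). By elementarity \(q\in e(H_i)\), and since \(D\) is dense, \(q\) is an element of \(D\) extending \(p_i^+\). As \(s\in e(\rho)\subseteq e(H_i)\),
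\[(s_i,q)\in e(A)\cap e(H_i\times H_i)=e(A_i)\]
So the first case of the construction applied at stage \(i\). Therefore \((s,q_i)\in e(A_i)\subseteq e(A)\), which means that \(q_i\in D\cap g\).
\end{proof}
\end{lma}

\subsection{From Extenders to Ultrafilters}
We fix some notation for the next three results. Assume GCH and \(\diamondsuit(S^\delta_\kappa)\), and suppose \(e:V\to N_0\) is a suitable \((\kappa,\delta)\)-narrow embedding, as witnessed by \(\kappa'\). Let \(\nu=e(\delta)\). Let \(\pi:N_0\to N\) be the ultrapower of \(N_0\) by one of its normal fine \(\kappa'\)-complete ultrafilters on \(P_{\kappa'}(\nu)\). Set
\[j=\pi\circ e,\qquad\eta=\sup j[\delta]=\sup\pi[\nu]\]
Then \(j\) has critical point \(\kappa\), \(j(\kappa)\geq\pi(\kappa')>\nu\), and \(\eta<j(\delta)\). The model \(N\) is closed under \(\nu\)-sequences in \(N_0\), and hence under \({<}\delta\)-sequences in \(V\). Finally, fix a partition \(\vec T\in V\) of \(S^\delta_\omega\) into \(\delta\) stationary sets.

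\begin{prp}\label{Lift}
Suppose \(G\subseteq\PP\) is \(V\)-generic, \(\gamma\) is either \(\delta\) or \(\nu\), and \(g\) is given by Lemma \ref{Generic}. Let \(\RR=j(\PP)^\nu\). There is an \(N\)-generic filter \(K\subseteq\RR\) in \(N_0\) such that, setting \(M=N[K][g][G]\), the following hold in \(V[G]\):
\begin{enumerate}[(1)]
\item \(j\) extends to an elementary embedding \(j:V[G]\to M\), and \(M\) is an extension of \(N\) by \(j(\PP)\).
\item \(M\) is closed under \({<}\delta\)-sequences.
\item Every element of \(M\) has the form \(j(f)(\eta)\) for some function \(f\) on \(\delta\).
\end{enumerate}
\begin{proof}
The models \(N\) and \(N_0\) have the same subsets of \(\nu\), so they compute \(\QQ=\QQ(\gamma,\nu)\) in the same way. By Lemma \ref{PFacts}, below the condition with domain \(\{\kappa\}\) and value \((\gamma,\nu,\emptyset)\), the partial order \(j(\PP)\) is isomorphic in \(N\) to \(\PP\times\QQ\times\RR\).

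Work for the moment in \(N_0\). Since \(N\) is closed under \(\nu\)-sequences, \(\RR\) is \(\nu^+\)-strategically closed. Each subset of \(\RR\) in \(N\) is represented by a function from \(P_{\kappa'}(\nu)\) to the power set of \(e(\PP)\). By GCH there are only \(\nu^+\) such functions. Meeting the dense sets one at a time against the strategy, we obtain an \(N\)-generic filter \(K\subseteq\RR\) in \(N_0\).

Since \(N[K]\subseteq N_0\), the filter \(g\) is \(N[K]\)-generic. Since \(N[K][g]\subseteq V\), the filter \(G\) is \(N[K][g]\)-generic. So \(G\times g\times K\) generates an \(N\)-generic filter on \(j(\PP)\). This filter contains \(j[G]=G\), and (1) follows.

For (2), recall that \(|\PP|=\kappa<\delta\). A sequence of ordinals in \(V[G]\) of length less than \(\delta\) therefore has a name that is a subset of \(N\) of cardinality less than \(\delta\). The name belongs to \(N\), so the sequence belongs to \(M\). This suffices since \(M\) satisfies the Axiom of Choice.

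For (3), let \(X\) be the class of all \(j(f)(\eta)\) with \(f\in V[G]\). Then \(X\) is an elementary substructure of \(M\) containing \(\eta\) and the range of \(j\). We show in several steps that \(X=M\).

In \(V\), define \(h(\beta)=\{\xi<\delta:T_\xi\cap\beta\text{ is stationary in }\beta\}\). Applying Theorem \ref{SolovayLemma} in \(N_0\) to \(e(\vec T)\), we have \(j(h)(\eta)=\pi[\nu]\). So \(X\) has as elements \(\pi[\nu]\), its order type \(\nu\), and its increasing enumeration \(\pi\restriction\nu\).

Next, \(\kappa\) is the unique coordinate at which the conditions in \(j(G)\) have middle entry \(\nu\), and \(g\) is read off from \(j(G)\) at this coordinate. Hence \(g\in X\).

For \(\beta<\delta\), the ordinal \(e(\beta)\) is the preimage of \(j(\beta)\) under \(\pi\restriction\nu\), so it belongs to \(X\). The coding property of \(g\) now yields \(\nu\subseteq X\), and therefore \(\pi[\nu]\subseteq X\).

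Every element of \(N_0\) has the form \(e(f)(s)\) with \(s<\nu\), and \(\pi(e(f)(s))=j(f)(\pi(s))\). Thus \(\pi[N_0]\subseteq X\). Every element of \(N\) has the form \(\pi(f)(\pi[\nu])\) with \(f\in N_0\), so \(N\subseteq X\). Since \(j(G)\in X\), we conclude that \(X=M\).
\end{proof}
\end{prp}

\section{Pathological Ultrafilters}
\subsection{The Basic Example}
\begin{thm}[GCH]\label{Main}
Suppose \(\diamondsuit(S^\delta_\kappa)\) holds and there is a suitable \((\kappa,\delta)\)-narrow embedding. If \(G\subseteq\PP\) is \(V\)-generic, then in \(V[G]\) there is a pathological \(0\)-order ultrafilter \(U\) on \(\delta\) such that \(j_U\) has critical point \(\kappa\) and \(j_U(\kappa)>\delta\).
\begin{proof}
Apply Proposition \ref{Lift} with \(\gamma=\delta\), and work in \(V[G]\), where \(\delta\) is still regular. Let \(U=\{B\subseteq\delta:\eta\in j(B)\}\). By Proposition \ref{Lift} (3), \(M_U=M\), \(j_U=j\), and \([\mathrm{id}]_U=\eta=\sup j_U[\delta]\). In particular \(U\) is uniform. By Proposition \ref{Lift} (2), \(U\) is \({<}\delta\)-supercompact.

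\begin{clm}
\(U\) has the tight covering property at \(\delta\).
\begin{proof}
Any nonempty set of at most \(\delta\) ordinals can be written as \(\{j(f_\alpha)(\eta):\alpha<\delta\}\) for a sequence \(\vec f\) of ordinal valued functions on \(\delta\). Since \(j[\delta]\subseteq\pi[\nu]\), this set is contained in
\[\{j(\vec f)_\xi(\eta):\xi\in\pi[\nu]\}\]
The displayed set belongs to \(M\). It has cardinality at most \(\delta\) there, because \(c_g\in M\) maps \(\delta\) onto \(\nu\).
\end{proof}
\end{clm}

\begin{clm}
\(U\) is not \(\delta\)-supercompact.
\begin{proof}
We show that \(e[\delta]\notin M\). Let \(T=e(\vec T)_\kappa\). In \(N_0\), \(T\) is a stationary subset of \(S^\nu_\omega\). The same is true in \(N\), which has the same subsets of \(\nu\). Since \(M\) is a countably closed extension of \(N\), \(T\) meets every club subset of \(\nu\) that lies in \(M\).

Note that \(T\) is disjoint from \(e[\delta]\). Indeed, if \(e(\beta)\in T\), then \(\beta\) has countable cofinality, so \(\beta\in T_\xi\) for some \(\xi\). Then \(e(\beta)\in e(\vec T)_{e(\xi)}\), and hence \(e(\xi)=\kappa\). This is impossible since \(\kappa\) is the critical point of \(e\).

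Assume towards a contradiction that \(e[\delta]\in M\). Its closure in \(\nu\) is then a club in \(M\), and so contains a point of \(T\). But \(e\) is continuous at ordinals of countable cofinality, so every point of countable cofinality in this closure already belongs to \(e[\delta]\). This contradicts the previous paragraph.
\end{proof}
\end{clm}

\begin{clm}
\(U\) is \(0\)-order.
\begin{proof}
The models \(N_0\) and \(N[K]\) both contain all the sequences of ordinals of length less than \(\delta\) that lie in \(V\), so they compute \(\QQ(\delta,\nu)\) in the same way. By Lemma \ref{QFacts}, \(S_g\) is a nonreflecting stationary subset of \(S^\delta_{\omega_1}\) in \(N[K][g]\). This remains true in \(M\), since \(\PP\) is countably closed and \(|\PP|<\delta\).

The function \((\pi\restriction\nu)\circ c_g\) belongs to \(M\) and maps \(\delta\) cofinally into \(\eta\). As \(\eta\) has cofinality \(\delta\) in \(V[G]\), it follows that \(\cf^M(\eta)=\delta\). By Lemma \ref{Reflection}, \(\eta\) carries no uniform countably complete ultrafilter in \(M\).
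\end{proof}
\end{clm}
The three claims prove the theorem.
\end{proof}
\end{thm}

The combinatorial hypotheses of the next theorem cost nothing in consistency strength. One first forces GCH and then adds a Cohen subset to each regular cardinal by a reverse Easton iteration. In the resulting model, \(\diamondsuit(S^\delta_\theta)\) holds for all regular \(\theta<\delta\). All inaccessible cardinals are preserved, and by the standard lifting arguments \cite{Cummings}, so are all supercompact cardinals.

\begin{thm}[GCH]\label{Everywhere}
Suppose \(\kappa\) is supercompact and \(\diamondsuit(S^\delta_\kappa)\) holds for all regular \(\delta>\kappa\). Let \(G\subseteq\PP\) be \(V\)-generic. Then in \(V[G]\), \(\kappa\) is supercompact, \textnormal{GCH} holds from \(\kappa\) on, and for regular \(\delta>\kappa\) the following are equivalent:
\begin{enumerate}[(1)]
\item \(\delta\) carries a \(\kappa\)-complete pathological ultrafilter.
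\item \(\delta\) carries a \(\kappa\)-complete pathological \(0\)-order ultrafilter.
\item \(\delta\) is not the successor of a cardinal of cofinality less than \(\kappa\).
\end{enumerate}
\begin{proof}
Suppose \(\delta\) is \(\kappa\)-inaccessible in \(V\). Lemma \ref{NarrowExistence} provides a \((\kappa,\delta)\)-narrow embedding \(e\). By elementarity \(e(\kappa)\) is supercompact in its target model, so \(e\) is suitable. Thus the conclusion of Theorem \ref{Main} holds at \(\delta\). Since \(\delta\) can be arbitrarily large, \(\kappa\) is supercompact in \(V[G]\).

In particular \(\kappa\) remains regular. As \(|\PP|=\kappa\), cardinals, cofinalities, and GCH are preserved from \(\kappa\) on. So (3) holds in \(V[G]\) just in case \(\delta\) is \(\kappa\)-inaccessible in \(V\), and we have shown that (3) implies (2). Trivially (2) implies (1), and (1) implies (3) by Lemma \ref{Obstruction}.
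\end{proof}
\end{thm}

\subsection{Pathology without Supercompactness}
In Theorem \ref{Everywhere} we took \(\kappa'=e(\kappa)\). Following Menas, we can instead take \(\kappa'<e(\kappa)\), and then \(\kappa\) does not have to be \(\delta\)-supercompact in the ground model.

\begin{thm}\label{Alone}
Assume the consistency of a supercompact limit of supercompact cardinals with an inaccessible cardinal above it. Then it is consistent that there are cardinals \(\kappa<\delta\) with \(\delta\) inaccessible such that the following hold:
\begin{enumerate}[(1)]
\item \(\delta\) carries a \(\kappa\)-complete pathological \(0\)-order ultrafilter.
\item \(\kappa\) is the least \(\delta\)-strongly compact cardinal.
\item No cardinal less than or equal to \(\delta\) is \(\delta\)-supercompact.
\end{enumerate}
It is also consistent that (1)--(3) hold with \(\delta=\kappa^+\).
\begin{proof}
Start in a model \(V_1\) of GCH in which \(\kappa\) is a supercompact limit of supercompact cardinals and \(\diamondsuit(S^\delta_\kappa)\) holds, where \(\delta\) is either \(\kappa^+\) or the least inaccessible cardinal above \(\kappa\).

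Among the ultrapowers \(J:V_1\to V_0\) by normal fine \(\kappa\)-complete ultrafilters on \(P_\kappa(\delta)\), choose one with \(J(\kappa)\) as small as possible. Then \(\kappa\) is not \(\delta\)-supercompact in \(V_0\): a normal fine \(\kappa\)-complete ultrafilter on \(P_\kappa(\delta)\) in \(V_0\) would be one in \(V_1\), and would send \(\kappa\) below \(((2^\delta)^+)^{V_0}<J(\kappa)\). There are no measurable cardinals in the interval \((\kappa,\delta]\). So in \(V_0\), no cardinal in \([\kappa,\delta]\) is \(\delta\)-supercompact.

By elementarity, \(V_0\) satisfies GCH, and the supercompact cardinals of \(V_1\) below \(\kappa\) are supercompact in \(V_0\). Since \(V_0\) is closed under \(\delta\)-sequences, it satisfies \(\diamondsuit(S^\delta_\kappa)\).

\begin{clm}
In \(V_0\) there is a suitable \((\kappa,\delta)\)-narrow embedding.
\begin{proof}
We first find a narrow embedding. If \(\delta=\kappa^+\), we take the ultrapower by a normal ultrafilter on \(\kappa\); these ultrafilters belong to \(V_0\) because \(2^\kappa=\delta\).

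Suppose \(\delta\) is inaccessible. Let \(e\) and \(\langle W_\alpha:\kappa\leq\alpha<\delta\rangle\) be obtained from \(J\) as in the proof of Lemma \ref{NarrowExistence}. Since \(V_0\) is closed under \(\delta\)-sequences, it contains this sequence of ultrafilters, and the direct limit of their ultrapowers as computed in \(V_0\) is \(e\restriction V_0\). The same closure shows that the four clauses of Definition \ref{Narrow} pass from \(e\) in \(V_1\) to \(e\restriction V_0\) in \(V_0\).

In \(V_0\), \(\kappa\) is a limit of \(\delta\)-supercompact cardinals. So for any \((\kappa,\delta)\)-narrow embedding \(e\) of \(V_0\), the target model satisfies that \(e(\kappa)\) is a limit of \(e(\delta)\)-supercompact cardinals. As \(e(\kappa)>\delta\), the embedding is suitable.
\end{proof}
\end{clm}

Let \(V=V_0[x]\), where \(x\) is a Cohen real. Countable forcing preserves GCH and \(\diamondsuit(S^\delta_\kappa)\), and by the L\'evy--Solovay argument the embedding of the claim lifts to a suitable \((\kappa,\delta)\)-narrow embedding of \(V\). Let \(G\) be \(V\)-generic for \(\PP\) as defined in \(V\). We show that \(V[G]\) is the desired model.

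Theorem \ref{Main} gives (1). The ultrafilter \(U\) that it produces has the tight covering property at \(\delta\) and satisfies \(j_U(\kappa)>\delta\), so \(\kappa\) is \(\delta\)-strongly compact.

By density, there are unboundedly many \(\alpha<\kappa\) such that \(G\) contains the condition with domain \(\{\alpha\}\) and value \((\gamma,\gamma,\emptyset)\), where \(\gamma=\alpha^{+V}\). Fix such an \(\alpha\). Lemma \ref{PFacts} lets us view \(V[G]\) as the result of forcing with \(\PP^\gamma\), then \(\QQ(\gamma,\gamma)\), and then \(\PP_\alpha\). The first step adds no subsets of \(\gamma\). The second adds a nonreflecting stationary subset of \(S^\gamma_{\omega_1}\). The third has size less than \(\gamma\) and preserves \(\omega_1\), so it preserves these properties. By Lemma \ref{Reflection}, the regular cardinal \(\gamma\) carries no uniform countably complete ultrafilter in \(V[G]\). Hence no cardinal below \(\gamma\) is \(\delta\)-strongly compact. This proves (2).

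In particular, no cardinal below \(\kappa\) is \(\delta\)-supercompact in \(V[G]\). Since \(\PP\) is countably closed in \(V_0[x]\), Theorem \ref{Gap} shows that no cardinal in \([\kappa,\delta]\) is either. This proves (3).
\end{proof}
\end{thm}

\subsection{Another Application}
Goldberg's analysis of \(0\)-order ultrafilters under UA proceeds through a dichotomy: either \(U\) has the tight covering property, or \(U\cap M_U\in M_U\). He later showed that an ultrafilter can be amenable to its own ultrapower \cite{Internal}. The other case of Proposition \ref{Lift} produces examples of this phenomenon in the model of Theorem \ref{Everywhere}, with as much closure as the pathological ultrafilters have.

\begin{thm}
In the model \(V[G]\) of Theorem \ref{Everywhere}, every \(\kappa\)-inaccessible cardinal \(\delta\) carries a uniform, \(\kappa\)-complete, \({<}\delta\)-supercompact ultrafilter \(U\) such that \(U\cap M_U\in M_U\).
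\begin{proof}
In \(V\), let \(J:V\to M_J\) witness that \(\kappa\) is \(2^\delta\)-supercompact. Factor \(J\) as \(k\circ e\) by Lemma \ref{NarrowExistence}. As before \(e\) is suitable. Let \(j:V[G]\to M\) be given by Proposition \ref{Lift} with \(\gamma=\nu\).

In \(V\), \(\PP\) forces that \(\delta\) carries a uniform \(\kappa\)-complete ultrafilter. This statement holds in \(M_J\) by its closure, and then in \(N_0\) because \(k\) fixes \(\kappa\), \(\delta\), and \(\PP\). Now \(K\) and \(g\) add no bounded subsets of \(\nu\) to \(N\), so \(N[K][g]\) and \(N_0\) have the same bounded subsets of \(\nu\). Since \((2^\delta)^{N_0}<e(\kappa)<\nu\), we can draw two conclusions. First, there is some \(\mu\in M\) that is a uniform \(\kappa\)-complete ultrafilter on \(\delta\) in the sense of \(M\). Second, \(P(\delta)\cap M\) has cardinality at most \(|\nu|=\delta\) in \(V[G]\).

Work in \(V[G]\), and let \(\vec B=\langle B_\alpha:\alpha<\delta\rangle\) enumerate \(\mu\). By the closure of \(M\), \(\mu\) generates a \(\kappa\)-complete filter \(\mathcal F\). Each \(B_\alpha\) has size \(\delta\), so a recursion of length \(\delta\) yields a function \(f:\delta\to\delta\) that maps every \(B_\alpha\), and hence every set in \(\mathcal F\), onto \(\delta\). Let
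\[Z=\bigcap\{j(\vec B)_\xi:\xi\in\pi[\nu]\}\]
As \(\nu<j(\kappa)\), we have \(Z\in j(\mathcal F)\). So there is some \(\zeta\in Z\) with \(j(f)(\zeta)=\eta\).

Let \(U\) be the ultrafilter on \(\delta\) derived from \(j\) using \(\zeta\). Since \(\eta=j(f)(\zeta)\), Proposition \ref{Lift} (3) implies \(M_U=M\). Since \(j[\delta]\subseteq\pi[\nu]\), we have \(\mu\subseteq U\). Thus \(U\) is uniform and \(U\cap M_U=\mu\in M_U\).
\end{proof}
\end{thm}

\section{Questions}
The generic filter of Lemma \ref{Generic} is built by making many arbitrary choices. Under UA a regular cardinal carries at most one \(0\)-order ultrafilter, so a proof of Goldberg's conjecture along these lines would need some way to make one choice canonical.

\begin{qst}
Suppose \(\delta\) is inaccessible.
\begin{enumerate}[(1)]
\item (Goldberg) Is it consistent with UA + GCH that \(\delta\) carries a pathological ultrafilter?
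\item Is it consistent with ZFC that \(\delta\) carries exactly one \(0\)-order ultrafilter, and that this ultrafilter is pathological?
\item Both of our constructions use a \(\delta\)-supercompact cardinal below \(\delta\) in the ground model. Can a pathological ultrafilter on \(\delta\) be obtained from a hypothesis of lower consistency strength?
\end{enumerate}
\end{qst}

\end{document}
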